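\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[linktocpage,colorlinks,linkcolor=magenta,citecolor=magenta,urlcolor=black]{hyperref}

\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\HS}{HS}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\title{Macaulay Constants and Noether Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagel showed that the Macaulay constants of a finitely generated graded module bound the degrees of its local cohomology, and that cyclic modules attain the bounds. His proof starts from Gotzmann's Regularity Theorem. A short direct proof is given here. It repeats a single step: a free module of rank one over a Noether normalization is removed, and a filtration turns the quotient back into a module over the polynomial ring. This yields all the bounds at once, Gotzmann's theorem among them, and also bounds the dimension of every graded component of the local cohomology. No Gr\"obner degenerations, hyperplane sections or growth estimates for Hilbert functions are needed.
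\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Exact cone decompositions and their Macaulay constants originate in the work of Dub\'e \cite{Dube} on degrees of Gr\"obner bases, which Liang \cite{Liang} carried over to submodules of free modules. Let $M \ne 0$ be a finitely generated graded module of dimension $d$ over $S = K[x_0,\ldots,x_n]$, where $K$ is any field. In \cite{Nagel}, Nagel attached Macaulay constants $b_0(M),\ldots,b_{d+1}(M)$ to $M$. They depend only on the Hilbert function of $M$ and on the largest degree $e^+(M)$ of a minimal generator. He compared them with the \emph{$k$-regularities}
\[
\reg_k(M) = \max\{\, i+j \mid i \ge k \text{ and } [H^i_\fm(M)]_j \ne 0 \,\},
\]
where $\fm = (x_0,\ldots,x_n)$. Our aim is to give a simple proof of his main result.

\begin{thm*}[{\cite[Theorem 4.12 and Corollary 4.14]{Nagel}}]
Every nonzero finitely generated graded $S$-module $M$ satisfies
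\[
\reg_k(M) < b_k(M) \quad \text{for } 0 \le k \le \dim M.
\]
Given integers $0 \le t \le d \le n$ and $b_t \ge \cdots \ge b_d > b_{d+1}$, some cyclic graded module $M$ of dimension $d$ has $b_k(M) = b_k$ for $t \le k \le d+1$ and $\reg_k(M) = b_k - 1$ for $t \le k \le d$. If $b_t > b_{t+1}$, it can be chosen to have depth $t$.
\end{thm*}

For $M = S/I$ and $k = 1$, the inequality is Gotzmann's Regularity Theorem \cite{Go}. The proof in \cite{Nagel} takes this case as known, in the form given in \cite{MN}. It passes to modules by using initial modules, semicontinuity and a comparison of Macaulay constants for direct sums. It then reaches $k = 0$ through the regularity index and $k \ge 2$ through general hyperplane sections.

Gotzmann's theorem itself has several proofs. The usual one, due to Green \cite{Green}, combines hyperplane sections with Macaulay's bound on the growth of Hilbert functions. Blancafort \cite{Bl} refined the theorem and extended it to algebras over Artinian rings containing a field. Dellaca \cite{Dellaca} adapted the hyperplane argument to modules and obtained, in substance, the case $k=1$. Closest to our approach is the proof by Maclagan and Smith \cite[Section 5]{MS}. They pass to a monomial ideal, filter the quotient so that the factors are shifted polynomial rings, and bound the regularity by means of exact sequences. A separate numerical lemma then compares their filtration with Gotzmann's expression for the Hilbert polynomial.

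We also break a module into shifted polynomial rings, but we obtain precisely the ones that define the Macaulay constants, so that nothing is left to compare. Suppose $M$ is generated in degrees at most $q$, and let $R$ be a Noether normalization for $M$. Then $M$ contains a copy of $R(-q)$. The quotient is only an $R$-module, but it has a finite filtration whose associated graded module is an $S$-module generated in degrees at most $q+1$. Hence the step can be repeated in degrees $q+1, q+2, \ldots$, and the long exact cohomology sequence gives the inequality for all $k$ simultaneously. Beyond this sequence, we use only the four textbook facts listed in Section~\ref{sec:review}. In particular, Gotzmann's theorem is proved along the way.

Decomposing a module into free modules over polynomial subrings is an idea of Rees \cite{Rees}; see also \cite{Seiler}. A filtration like ours, taken over the fraction field of $R$, is used to find free submodules of low degree in \cite[Lemma 3.1]{TZ}. Comparing the Hilbert functions of local cohomology modules with those of an extremal object follows Sbarra \cite{Sbarra}, who did this for $S/I$ with the lexicographic ideal. The examples showing sharpness are Nagel's.

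Section~\ref{sec:review} recalls the definition of the Macaulay constants. The step just described is carried out and iterated in Section~\ref{sec:split}. In Section~\ref{sec:bounds}, we read off the bounds and show that they are attained.

\section{Review of Macaulay Constants}
\label{sec:review}

All modules are finitely generated and graded, and all variables have degree one. We write $\HS_M(z) = \sum_j \dim_K [M]_j \, z^j$ and $h^i(M)_j = \dim_K [H^i_\fm(M)]_j$. For $0 \le d \le n+1$, set
\[
R_d = K[x_0,\ldots,x_{d-1}].
\]
We regard $R_d$ both as a subring of $S$ and as the $S$-module $S/(x_d,\ldots,x_n)$. Thus $R_0 = K$. The following standard facts will be used.

\begin{itemize}
\item[(F1)] If $M \neq 0$ has dimension $d$, then $(1-z)^d \HS_M(z)$ is a Laurent polynomial. Its value at $z=1$ is a positive integer, the multiplicity $\deg M$ \cite[Section 4.1]{BH}.

\item[(F2)] If $K$ is infinite and $d = \dim M$, then, after a linear change of variables, $M$ is a finitely generated faithful $R_d$-module. This is Noether normalization for $S/\ann M$ \cite[Theorem 1.5.17]{BH}.

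\item[(F3)] The numbers $h^i(M)_j$ are invariant under extension of $K$. If $M$ is finitely generated over $R_d$, they can be computed over $R_d$, with support in $(x_0,\ldots,x_{d-1})$ \cite[Chapter 13]{BS}.

\item[(F4)] For $M \ne 0$, the least and the largest $i$ with $H^i_\fm(M) \ne 0$ are $\depth M$ and $\dim M$. The Laurent monomials in $x_0,\ldots,x_{d-1}$ with all exponents negative form a basis of $H^d_\fm(R_d)$, so this module ends in degree $-d$ \cite[Sections 3.5 and 3.6]{BH}.
\end{itemize}

A \emph{cone} in a graded free $S$-module is a subspace $hK[U]$, where $h \ne 0$ is homogeneous and $U$ is a set of variables. Its \emph{degree} is $\deg h$ and its \emph{dimension} is $|U|$. A finite direct sum of cones is \emph{$q$-exact} if its cones of positive dimension, if there are any, can be listed so that
\begin{equation}
\label{eq:exact}
\text{the degrees are } q, q+1, q+2, \ldots \text{ and the dimensions weakly decrease.}
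\end{equation}
This restates \cite[Definition 2.2]{Nagel}, which asks that these cones have distinct degrees, all at least $q$, and that each be accompanied by a cone of at least the same dimension in every degree between $q$ and its own.

To define the Macaulay constants of $M \ne 0$, Nagel writes $M$ as a quotient of a free module and takes an $e^+(M)$-exact cone decomposition of the span of the standard monomials. This space has the same Hilbert series as $M$. With $d = \dim M$, his constants are $b_{d+1}(M) = e^+(M)$ and
\begin{equation}
\label{eq:constants}
b_k(M) = 1 + \max\{\text{degrees of the cones of dimension at least } k\}
\end{equation}
for $0 \le k \le d$. Only the degrees and dimensions of the cones matter, and we record them in a module.

\begin{definition}
A \emph{cone module} is a finite direct sum $C = \bigoplus_l R_{d_l}(-a_l)$. The summand $R_{d_l}(-a_l)$ has degree $a_l$ and dimension $d_l$. We call $C$ \emph{$q$-exact} if its summands of positive dimension can be listed as in \eqref{eq:exact}.
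\end{definition}

\begin{lemma}
\label{lem:constants}
Let $C$ be an $e^+(M)$-exact cone module with $\HS_C = \HS_M$. Then $b_k(M) = 1 + \reg_k(C)$ for $0 \le k \le \dim M$.
\end{lemma}

\begin{proof}
The summands of a $q$-exact cone module are determined by $q$ and its Hilbert series. Indeed, if the series has no pole at $z = 1$, then all summands have the form $K(-a)$, and the coefficients count them. If it has a pole of order $c \ge 1$, then the first summand in \eqref{eq:exact} is $R_c(-q)$. Removing it leaves a $(q+1)$-exact cone module, and we conclude by induction on the number of summands.

Thus the summands of $C$ have the same degrees and dimensions as the cones in \eqref{eq:constants}. By (F4), we have $\reg_k(C) = \max\{a_l \mid d_l \ge k\}$.
\end{proof}

The existence of such a $C$ is part of Proposition~\ref{prop:dominate} below. Hence the lemma may also be taken as the definition of the constants.

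\section{Splitting Off Cones}
\label{sec:split}

For $S$-modules $M$ and $N$, we write $M \preceq N$ if
\[
\HS_M = \HS_N \quad \text{and} \quad h^i(M)_j \le h^i(N)_j \ \text{ for all } i, j.
\]
This relation is transitive, and it is preserved by adding the same direct summand to both sides. The following lemma is the main step.

\begin{lemma}
\label{lem:split}
Assume $K$ is infinite. If $M$ has dimension $d \ge 1$ and is generated in degrees at most $q$, then
\[
M \preceq R_d(-q) \oplus M'
\]
for some $S$-module $M'$ that is generated in degrees at most $q+1$.
\end{lemma}

\begin{proof}
A linear change of variables does not affect the numbers being compared. So by (F2) we may assume that $M$ is finitely generated and faithful over $R = R_d$. Some $m \in [M]_q$ is not an $R$-torsion element. Otherwise, one nonzero $f \in R$ would annihilate $[M]_q$, hence also $S\,[M]_q = M_{\ge q}$, and $x_0^N f$ would annihilate $M$ for $N \gg 0$.

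Consider the graded $R$-submodules $F_0 \subseteq F_1 \subseteq \cdots$ of $M$ given by
\[
F_0 = Rm \cong R(-q), \qquad F_k = \sum_{j \le q+k} R\,[M]_j \quad \text{for } k \ge 1.
\]
Since $M$ is finitely generated over $R$, we have $F_k = M$ for $k \gg 0$. Put
\[
M' = \bigoplus_{k \ge 1} F_k/F_{k-1},
\]
with the grading inherited from $M$. This is a finitely generated $R$-module.

For $i \ge d$ and $k \ge 0$, we have $x_i F_k \subseteq F_{k+1}$. Let $x_i$ act on $M'$ by the induced maps $F_k/F_{k-1} \to F_{k+1}/F_k$. These operators are $R$-linear, have degree one and commute with each other, so they make $M'$ a graded $S$-module. For $k \ge 1$, the equality $[M]_{q+k+1} = \sum_{i=0}^n x_i [M]_{q+k}$ gives
\[
F_{k+1} = F_k + \sum_{i \ge d} x_i F_k.
\]
Hence $M'$ is generated over $S$ by $F_1/F_0$, and so in degrees at most $q+1$.

As an $R$-module, $R_d(-q) \oplus M'$ is the direct sum of the factors of the finite filtration $0 \subseteq F_0 \subseteq F_1 \subseteq \cdots$ of $M$. Therefore it has the Hilbert series of $M$. Computing local cohomology over $R$, as (F3) allows, the long exact sequences give
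\[
h^i(M)_j \le h^i(F_0)_j + \sum_{k \ge 1} h^i(F_k/F_{k-1})_j = h^i\big(R_d(-q) \oplus M'\big)_j. \qedhere
\]
\end{proof}

It remains to repeat this step.

\begin{prop}
\label{prop:dominate}
If $M$ is generated in degrees at most $q$, then $M \preceq C$ for some $q$-exact cone module $C$.
\end{prop}

\begin{proof}
By (F3), we may assume that $K$ is infinite. If $M$ has finite length, then its only local cohomology is $H^0_\fm(M) = M$, and we take for $C$ the direct sum of modules $K(-a)$ that has the Hilbert series of $M$.

Let $d = \dim M \ge 1$. We use induction on the pair $(\dim M, \deg M)$, ordered lexicographically, for all $q$ at once. The module $M'$ of Lemma~\ref{lem:split} satisfies
\[
\HS_{M'}(z) = \HS_M(z) - \frac{z^q}{(1-z)^d}.
\]
By (F1), either $\dim M' < d$ (possibly $M' = 0$), or $\dim M' = d$ and $\deg M' = \deg M - 1$. So $M' \preceq C'$ for some $(q+1)$-exact cone module $C'$. Its summands have dimension at most $d$ because $\HS_{C'} = \HS_{M'}$. Hence $C = R_d(-q) \oplus C'$ is $q$-exact, and $M \preceq R_d(-q) \oplus M' \preceq C$.
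\end{proof}

\begin{example}
Let $M$ be the coordinate ring of a twisted cubic, and let $q = 0$. In suitable coordinates, $M \cong R_2 \oplus R_2(-1)^2$ over $R_2$. The first step takes $m = 1$ and leaves $M' = R_2(-1)^2$, on which $x_2$ and $x_3$ now act as zero. The steps in degrees $1$, $2$ and $3$ leave $R_2(-1)$, $R_1(-1)$ and $(R_1/(x_0^2))(-1)$, respectively. Thus
\[
C = R_2 \oplus R_2(-1) \oplus R_2(-2) \oplus R_1(-3) \oplus K(-1) \oplus K(-2),
\]
so $b_2(M) = 3$ and $b_1(M) = b_0(M) = 4$.
\end{example}

\section{Regularity Bounds and Their Sharpness}
\label{sec:bounds}

The first half of Nagel's theorem is now immediate.

\begin{thm}
\label{thm:bound}
If $M \ne 0$, then $\reg_k(M) < b_k(M)$ for $0 \le k \le \dim M$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:dominate} gives an $e^+(M)$-exact cone module $C$ with $M \preceq C$. By Lemma~\ref{lem:constants}, $\reg_k(M) \le \reg_k(C) = b_k(M) - 1$.
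\end{proof}

\begin{remark}
(i) Let $M = S/I$ have positive dimension. The positive-dimensional summands of $C$ are $R_{d_a}(-a)$ for $0 \le a < s = b_1(M)$, where $d_0 \ge \cdots \ge d_{s-1} \ge 1$. So the Hilbert polynomial of $S/I$ is $\sum_{a=0}^{s-1} \binom{z-a+d_a-1}{d_a-1}$, and $\reg_1(S/I) < s$. This is Gotzmann's Regularity Theorem, including the existence of his expression for the Hilbert polynomial.

(ii) The relation $M \preceq C$ says more than the theorem. For $1 \le i \le \dim M$ and every $j$, it reads
\[
h^i(M)_j \le \sum_{a = b_{i+1}(M)}^{b_i(M)-1} \binom{a-j-1}{i-1},
\]
where $\binom{u}{v} = 0$ if $u < v$. In particular, $H^i_\fm(M) = 0$ for any such $i$ with $b_i(M) = b_{i+1}(M)$.
\end{remark}

For the second half, we use the ideals of \cite[Theorem 4.12]{Nagel} and the exact sequence that serves there to find their cone decompositions. The same sequence also gives their local cohomology.

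Fix integers $0 \le t \le d \le n$ and $b_t \ge \cdots \ge b_d > b_{d+1}$. Choose ideals $P_d \subset \cdots \subset P_t$, where $P_j$ is generated by $n-j$ linearly independent linear forms, and choose forms $f_j \notin P_j$ of degree $b_j - b_{j+1}$. For instance, one may take $P_j = (x_{j+1},\ldots,x_n)$ and $f_j = x_j^{b_j - b_{j+1}}$. Define
\[
I_{t-1} = S, \qquad I_j = P_j + f_j I_{j-1} \quad \text{for } t \le j \le d.
\]

\begin{thm}
\label{thm:sharp}
The cyclic module $M = (S/I_d)(-b_{d+1})$ has dimension $d$. It satisfies $b_k(M) = b_k$ for $t \le k \le d+1$ and $\reg_k(M) = b_k - 1$ for $t \le k \le d$. If $b_t > b_{t+1}$, then $\depth M = t$.
\end{thm}

\begin{proof}
Set $M_j = (S/I_j)(-b_{j+1})$ and $T_j = \big(S/(P_j + (f_j))\big)(-b_{j+1})$, so that $M_{t-1} = 0$ and $M_d = M$. The ideal $P_j$ is prime, does not contain $f_j$, and is contained in $I_{j-1}$. Hence $I_j : f_j = I_{j-1}$, and there are exact sequences
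\begin{equation}
\label{eq:ses}
0 \longrightarrow M_{j-1} \xrightarrow{\ f_j\ } M_j \longrightarrow T_j \longrightarrow 0 \qquad (t \le j \le d).
\end{equation}
Since $S/P_j$ is a polynomial ring in $j+1$ variables, they give
\[
\HS_M(z) = \sum_{j=t}^d \frac{z^{b_{j+1}} - z^{b_j}}{(1-z)^{j+1}}
= \sum_{j=t}^d \ \sum_{a = b_{j+1}}^{b_j - 1} \frac{z^a}{(1-z)^j}.
\]
This is the Hilbert series of the $b_{d+1}$-exact cone module $C = \bigoplus_{j=t}^d \bigoplus_{a=b_{j+1}}^{b_j-1} R_j(-a)$. As $b_d > b_{d+1}$, we get $\dim M = d$, and clearly $e^+(M) = b_{d+1}$. For $t \le k \le d$, the summands of $C$ of dimension at least $k$ have degrees $b_{d+1},\ldots,b_k - 1$. Thus $b_k(M) = b_k$ by Lemma~\ref{lem:constants}.

If $b_j = b_{j+1}$, then $T_j = 0$. Otherwise $T_j$ is a shifted hypersurface ring of dimension $j$, so its only nonzero local cohomology module is
\[
H^j_\fm(T_j) = \ker\Big( H^{j+1}_\fm(S/P_j)(-b_j) \xrightarrow{\ f_j\ } H^{j+1}_\fm(S/P_j)(-b_{j+1}) \Big).
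\]
By (F4), the source ends in degree $b_j - j - 1$ and the target ends earlier. So $H^j_\fm(T_j)$ ends in degree $b_j - j - 1$.

Since $\dim M_{j-1} < j$, all connecting maps in the long exact sequences of \eqref{eq:ses} vanish. Therefore $H^j_\fm(M) \cong H^j_\fm(T_j)$ for $t \le j \le d$, and $H^j_\fm(M) = 0$ for all other $j$. This proves the claim about the depth. For $t \le k \le d$, it also gives
\[
\reg_k(M) = \max\{\, b_j - 1 \mid k \le j \le d \text{ and } b_j > b_{j+1} \,\} = b_k - 1,
\]
because the least $j \ge k$ with $b_j > b_{j+1}$ satisfies $b_j = b_k$.
\end{proof}

\begin{remark}
(i) Theorem~\ref{thm:sharp} covers every ideal $I(f_t,\ldots,f_d)$ of \cite[Theorem 4.12]{Nagel}. In the notation used there, this ideal is $I_d$ for the choice
\[
P_j = (\ell_{d-t},\ldots,\ell_{n-t-1},\, \ell_0,\ldots,\ell_{d-j-1}).
\]
Its $n-t+1$ listed generators are assumed to be minimal. This forces the $\ell_i$ to be linearly independent and $f_j \notin P_j$, since otherwise one of the generators would be redundant.

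(ii) The range $d \le n$ is that of \cite[Theorem 4.12 and Corollary 4.14]{Nagel}, although the introduction of \cite{Nagel} writes $d \le \dim S$. It cannot be enlarged. The only cyclic modules of dimension $n+1$ are the modules $S(-e)$. They attain the bounds, but their constants are forced to be $b_0 = \cdots = b_{n+1} = e+1$.
\end{remark}

\end{document}
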